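\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The closed sum theorem for $T$-sectorial operators]{A short proof of the closed sum theorem for $T$-sectorial operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Roidos states that the sum of two resolvent commuting sectorial operators, whose angles add up to more than $\pi$, is closed and invertible when one of them has a bounded $H^{\infty}$-calculus and the other is $T$-sectorial. We give a short proof. The problem is reduced to the equation $(A^{-1}+B^{-1})V=A^{-1}$ for a bounded operator $V$, which is solved by a contour integral and an estimate of Kalton--Weis type. The proof does not use the theorem of Da Prato and Grisvard, an operator-valued functional calculus, imaginary powers or duality.
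\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be closed operators in a complex Banach space $E$. Their sum, defined on $\mathcal{D}(A)\cap\mathcal{D}(B)$, need not be closed. Criteria for closedness are of interest mainly because of the Cauchy problem
\begin{equation}\label{cp}
f'(t)+Af(t)=g(t),\quad t\in(0,\tau),\qquad f(0)=0.
\end{equation}
If the sum of $A$ and the time derivative is closed and invertible in $L^{p}(0,\tau;E)$, then $f'$ and $Af$ belong to this space whenever $g$ does. This property is known as \emph{$L^{p}$-maximal regularity}.

For resolvent commuting sectorial operators with suitable angles, Da Prato and Grisvard \cite{DG} proved that $A+B$ is closable and inverted its closure by a contour integral. Dore and Venni \cite{DV} obtained closedness in UMD spaces for operators with bounded imaginary powers. Kalton and Weis \cite{KW} obtained it in any Banach space when one operator has a bounded $H^{\infty}$-calculus and the other is $R$-sectorial, as an application of an operator-valued functional calculus. Roidos \cite[Theorem 2.6]{Ro1} replaced $R$-sectoriality by $T$-sectoriality, a condition on trigonometric polynomials. His proof starts from the Da Prato--Grisvard inverse, computes its products with complex powers, and uses bounded imaginary powers. A non-commuting version is given in \cite{Ro2}. More recently, Haak and Kunstmann \cite{HK} gave a simplified common approach to the three classical theorems. Their version of the Kalton--Weis theorem rests on square function estimates.

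In this note we prove Roidos' theorem in full, using only its hypotheses and the elementary Dunford calculus. In \cite{KW}, \cite{Ro1} and \cite{HK} one first constructs a candidate for $(A+B)^{-1}$ or $A(A+B)^{-1}$. One then derives, by regularization, a second integral formula for it that can be estimated, and finally passes from the estimate to closedness. We omit the first construction, so that no second formula has to be derived. The integral to be estimated is taken as the definition, a partial fraction identity shows that it solves an equation between bounded operators, and this equation gives the inverse of $A+B$ by algebra alone (Lemma \ref{alg}). Closures, cores and approximate identities do not occur, and one argument covers both orders of the hypotheses.

The ideas behind the estimate, Step 2 below, are those of Kalton and Weis. The kernel with a half power, its square root and the summation along geometric progressions come from \cite[Lemma 4.1, Proposition 4.2, Theorem 4.4]{KW}, and the same square root is used in \cite[Section 3]{HK}. The averaging identity is taken from the proof of \cite[Theorem 3.3]{KW}; for general orthonormal systems see \cite[Section 2]{Ro2}. Passing to $A^{-1}+B^{-1}$ is familiar from the parallel sum of matrices \cite{AD}. Our contribution is the short route from this estimate to the theorem. It relies on the invertibility of $A$ and $B$, which is assumed in \cite{Ro1} but not in \cite{KW} or \cite{HK}.

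\section{The closedness of $A+B$}

For $\theta\in(0,\pi)$ let $\Sigma_{\theta}=\{z\in\mathbb{C}\setminus\{0\}\,:\,|\arg z|<\theta\}$. The boundary of a region is oriented so that the region lies on its left, and powers of complex numbers are principal. The definitions below are those of \cite{Ro1}, with $\lambda$ replaced by $-\lambda$ in the functional calculus.

\begin{definition}
A closed densely defined operator $A$ in $E$ is \emph{sectorial of angle $\theta$}, written $A\in\mathcal{P}(\theta)$, if for some $K\geq1$ and all $z\in\overline{\Sigma}_{\theta}$, including $z=0$, the operator $A+z$ is invertible and $\|(A+z)^{-1}\|\leq K/(1+|z|)$.
\end{definition}

We recall the Dunford calculus of an operator $B\in\mathcal{P}(\theta)$; see \cite[Section III.4.6]{Am} or \cite[Chapter 2]{H}. Let $\pi-\theta<\omega<\pi$. If $f$ is holomorphic on $\Sigma_{\omega}$ and $f(\lambda)=O(|\lambda|^{-\eta})$ at infinity for some $\eta>0$, one sets
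\begin{equation}\label{dun}
f(B)=\frac{1}{2\pi i}\int_{\gamma}f(\lambda)(\lambda-B)^{-1}\,d\lambda,
\end{equation}
where $\gamma$ is the boundary of $\{\lambda\in\Sigma_{\pi-\theta}:|\lambda|>\varepsilon\}$ and $\varepsilon>0$ is small. The map $f\mapsto f(B)$ is linear and multiplicative, and it sends $(z-\lambda)^{-1}$ to $(z-B)^{-1}$ for every $z\notin\Sigma_{\omega}$.

\begin{definition}
An operator $B\in\mathcal{P}(\theta)$ has a \emph{bounded $H^{\infty}$-calculus} if there is a constant $C_{B}$ such that
\begin{equation}\label{hinf}
\|f(B)\|\leq C_{B}\sup_{\lambda\in\Sigma_{\pi-\theta}}|f(\lambda)|
\end{equation}
for every holomorphic $f$ on $\Sigma_{\pi-\theta}$ with $|f(\lambda)|\leq c\min(|\lambda|,|\lambda|^{-1})^{\eta}$ for some $c,\eta>0$. Here $f(B)$ is the integral \eqref{dun} taken over $\partial\Sigma_{\pi-\theta}$, with non-tangential boundary values.
\end{definition}

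We apply \eqref{hinf} only to functions that are holomorphic on a larger sector. For these the two meanings of $f(B)$ agree, by Cauchy's theorem.

\begin{definition}
An operator $A\in\mathcal{P}(\theta)$ is \emph{$T$-sectorial of angle $\theta$} if there are $p\in(1,\infty)$ and constants $C_{\phi}$, $|\phi|\leq\theta$, with the following property. Given $\phi\in[-\theta,\theta]$, $r\in[1/e,1]$ and any finite sequence $x_{0},\dots,x_{n}\in E$, one can find $a_{0},\dots,a_{n}$ in the closed unit ball of $L^{\infty}(0,2\pi)$ such that
\[
\Big\|\sum_{k=0}^{n}e^{ikt}(I+re^{-k+i\phi}A)^{-1}x_{k}\Big\|_{L^{p}(0,2\pi;E)}\leq C_{\phi}\Big\|\sum_{k=0}^{n}a_{k}(t)x_{k}\Big\|_{L^{p}(0,2\pi;E)}.
\]
\end{definition}

Put $F(z)=z(A+z)^{-1}=(I+z^{-1}A)^{-1}$. In the last inequality take $\phi=\pm\theta$ and $re^{i\phi}=z^{-1}$. Apply H\"older's inequality on the left and bound the integrand pointwise on the right. With $C_{A}=\max(C_{\theta},C_{-\theta})$ this gives
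\begin{equation}\label{tsec}
\frac{1}{2\pi}\int_{0}^{2\pi}\Big\|\sum_{k=0}^{n}e^{ikt}F(e^{k}z)x_{k}\Big\|\,dt\leq C_{A}\max_{|c_{k}|\leq1}\Big\|\sum_{k=0}^{n}c_{k}x_{k}\Big\|
\end{equation}
for all $z\in\partial\Sigma_{\theta}$ with $1\leq|z|\leq e$.

\begin{definition}
Two closed operators are \emph{resolvent commuting} if some resolvent of the first commutes with some resolvent of the second.
\end{definition}

In that case all their resolvents commute, since a bounded operator that commutes with one resolvent of an operator commutes with all of them. The next lemma reduces the problem to bounded operators.

\begin{lemma}\label{alg}
Let $A$ and $B$ have inverses in $\mathcal{L}(E)$, and put $S=A^{-1}+B^{-1}$. If $V\in\mathcal{L}(E)$ satisfies $SV=VS=A^{-1}$, then $A+B$ maps $\mathcal{D}(A)\cap\mathcal{D}(B)$ bijectively onto $E$, with inverse $B^{-1}V$. In particular, $A+B$ is closed and $0\in\rho(A+B)$.
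\end{lemma}

\begin{proof}
Let $y\in E$. The equation $SVy=A^{-1}y$ says that
\[
x:=B^{-1}Vy=A^{-1}(y-Vy).
\]
So $x$ lies in both domains, and $Ax+Bx=y$. Conversely, if $Ax+Bx=0$, then $u=Ax=-Bx$ satisfies $Su=x-x=0$, whence $x=A^{-1}u=VSu=0$. Finally, the inverse of the bounded operator $B^{-1}V$ is closed.
\end{proof}

\begin{theorem}[Roidos]\label{main}
Suppose that $A\in\mathcal{P}(\theta_{A})$ and $B\in\mathcal{P}(\theta_{B})$ are resolvent commuting operators in a Banach space $E$, and that $\theta_{A}+\theta_{B}>\pi$. Suppose also that one of them is $T$-sectorial and the other has a bounded $H^{\infty}$-calculus. Then $A+B$ is closed on $\mathcal{D}(A)\cap\mathcal{D}(B)$, and $0\in\rho(A+B)$.
\end{theorem}

\begin{proof}
The statement is symmetric, so let $A$ be the $T$-sectorial operator. Put $\sigma=\pi-\theta_{B}$, $\omega=\theta_{A}>\sigma$, $\Gamma=\partial\Sigma_{\omega}$ and $S=A^{-1}+B^{-1}$. For $z\in\Gamma$, both $(A+z)^{-1}$ and $(z-B)^{-1}$ have norm at most $K/(1+|z|)$. Hence the integrals
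\[
Q=\frac{1}{2\pi i}\int_{\Gamma}z^{-1/2}(z-B)^{-1}\,dz,\qquad
L=\frac{1}{2\pi i}\int_{\Gamma}z^{1/2}(A+z)^{-1}(z-B)^{-1}\,dz
\]
converge absolutely in $\mathcal{L}(E)$. By Cauchy's theorem, $Q$ is the operator \eqref{dun} for $f(\lambda)=\lambda^{-1/2}$. Thus $Q^{2}=B^{-1}$, and $Q$ has dense range. The bounded operators in Steps 1 and 2 are all built from resolvents of $A$ and $B$, so they commute.

\smallskip
\emph{Step 1: $SL=A^{-1}Q$.} We have
\[
zA^{-1}(A+z)^{-1}=A^{-1}-(A+z)^{-1},\qquad zB^{-1}(z-B)^{-1}=B^{-1}+(z-B)^{-1}.
\]
Multiply the first identity by $(z-B)^{-1}$ and the second by $(A+z)^{-1}$, and add:
\[
zS(A+z)^{-1}(z-B)^{-1}=A^{-1}(z-B)^{-1}+B^{-1}(A+z)^{-1}.
\]
Now integrate over $\Gamma$ against $z^{-1/2}\,dz/2\pi i$. The last term contributes zero by Cauchy's theorem, because $z^{-1/2}(A+z)^{-1}$ is holomorphic in $\Sigma_{\omega}$, is $O(|z|^{-1/2})$ at $0$ and is $O(|z|^{-3/2})$ at infinity.

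\smallskip
\emph{Step 2: $\|Ly\|\leq C\|Qy\|$ for all $y\in E$.} For $z\in\Gamma\setminus\{0\}$ choose any holomorphic function $h_{z}$ on $\Sigma_{\omega}$ with
\[
h_{z}(\lambda)^{2}=\frac{z^{1/2}\lambda^{1/2}}{z-\lambda}.
\]
This is possible because the right-hand side has no zeros and $\Sigma_{\omega}$ is simply connected. By multiplicativity, $h_{z}(B)^{2}Q=z^{1/2}(z-B)^{-1}$. So, with $x=Qy$, the definition of $L$ reads
\begin{equation}\label{ly}
Ly=\frac{1}{2\pi i}\int_{\Gamma}F(z)h_{z}(B)^{2}x\,\frac{dz}{z}.
\end{equation}
For $\lambda\in\Sigma_{\sigma}$ we have $|z-\lambda|\geq\delta(|z|+|\lambda|)$ with $\delta=\sin\frac{\omega-\sigma}{2}$, and therefore
\[
|h_{z}(\lambda)|\leq\delta^{-1/2}\min\big(|\lambda/z|,|z/\lambda|\big)^{1/4}.
\]
Summing two geometric series gives $\sum_{k\geq0}|h_{e^{k}z}(\lambda)|\leq2\delta^{-1/2}/(1-e^{-1/4})$. By \eqref{hinf} there is thus a constant $M$ such that
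\begin{equation}\label{unc}
\Big\|\sum_{k=0}^{n}c_{k}h_{e^{k}z}(B)\Big\|\leq M\qquad\text{for all } z\in\Gamma\setminus\{0\},\ n\geq0,\ |c_{k}|\leq1.
\end{equation}

Fix $z\in\Gamma$ with $1\leq|z|\leq e$, and write $F_{k}=F(e^{k}z)$ and $H_{k}=h_{e^{k}z}(B)$. By orthogonality of the exponentials,
\begin{equation}\label{avg}
\sum_{k=0}^{n}F_{k}H_{k}^{2}x=\frac{1}{2\pi}\int_{0}^{2\pi}\Big(\sum_{j=0}^{n}e^{-ijt}H_{j}\Big)\Big(\sum_{k=0}^{n}e^{ikt}F_{k}H_{k}x\Big)\,dt.
\end{equation}
The first factor has norm at most $M$, by \eqref{unc}. The norm of the second has mean at most $C_{A}M\|x\|$, by \eqref{tsec} with $x_{k}=H_{k}x$ and \eqref{unc}. So the sum \eqref{avg} has norm at most $C_{A}M^{2}\|x\|$.

The part of \eqref{ly} over $1\leq|z|\leq e^{n+1}$ is the integral of this sum against $dz/(2\pi iz)$ over the two segments of $\Gamma$ with $1\leq|z|\leq e$. Its norm is therefore at most $C_{A}M^{2}\|x\|/\pi$. The part over $|z|\leq1$ has norm at most $KM^{2}\|x\|/\pi$, since $\|F(z)/z\|\leq K$ and $\|h_{z}(B)\|\leq M$. Letting $n\to\infty$ proves the claim, with $C=(C_{A}+K)M^{2}/\pi$.

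\smallskip
\emph{Step 3: conclusion.} By Step 2, the map $Qy\mapsto Ly$ is well defined and bounded on the dense range of $Q$. It extends to an operator $V\in\mathcal{L}(E)$ with $VQ=L$. By Step 1,
\[
SVQ=SL=A^{-1}Q,\qquad VSQ=LS=A^{-1}Q.
\]
Since $Q$ has dense range, $SV=VS=A^{-1}$, and Lemma \ref{alg} applies.
\end{proof}

\begin{remark}
The proof gives $\|B(A+B)^{-1}\|\leq(C_{A}+K)M^{2}/\pi$. It uses $T$-sectoriality only through \eqref{tsec}, so the value $p=1$ is also allowed. Moreover, in \eqref{tsec} and \eqref{avg} the functions $e^{ikt}$ may be replaced by any orthonormal system of functions of modulus at most one on a probability space. The system $e^{imkt}$, with $m\geq1$ a fixed integer, gives the variant in \cite[Remark 2.7]{Ro1}. For the Rademacher system, \eqref{tsec} holds as soon as $\{F(z):z\in\Gamma\}$ is $R$-bounded. The same proof therefore yields the closed sum theorem of Kalton and Weis for invertible operators.
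\end{remark}

\section{$L^{p}$-maximal regularity}

We finish by recalling how the application in \cite[Theorem 3.1]{Ro1} follows. Let $E$ be a UMD space, $1<p<\infty$ and $0<\tau<\infty$. In $L^{p}(0,\tau;E)$ consider $B=\partial_{t}$ with domain $\{f\in W^{1,p}(0,\tau;E):f(0)=0\}$. For every $\theta\in(0,\pi/2)$ this operator belongs to $\mathcal{P}(\theta)$ and has a bounded $H^{\infty}$-calculus; see \cite[Theorem 8.5.8]{H} and \cite[Section 3]{Ro1}.

\begin{corollary}
Let $A$ be a sectorial operator in the UMD space $E$ whose pointwise extension to $L^{p}(0,\tau;E)$ is $T$-sectorial of some angle $\theta_{A}>\pi/2$. Then for each $g\in L^{p}(0,\tau;E)$ the problem \eqref{cp} has a unique solution $f$ in $W^{1,p}(0,\tau;E)\cap L^{p}(0,\tau;\mathcal{D}(A))$, and $\|f'\|_{L^{p}}+\|Af\|_{L^{p}}\leq c\|g\|_{L^{p}}$ with $c$ independent of $g$.
\end{corollary}

\begin{proof}
The operator $B^{-1}$ is integration from $0$ to $t$, which commutes with $A^{-1}$. Apply Theorem \ref{main} with any $\theta_{B}\in(\pi-\theta_{A},\pi/2)$. The solution is $f=B^{-1}Vg$, and it satisfies $f'=Vg$ and $Af=g-Vg$.
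\end{proof}

\end{document}
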